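\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Number squeezing and Bell nonlocality of jets from a depleted matter-wave soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that high-order jets, which spoil the number correlations of the first-order jets emitted by a driven soliton, make the left and right halves of the emission Bell nonlocal. In the resonant many-body model of the emission, a weighted left-right number difference has zero variance for any depletion and any population of high-order jets. The second-order jets also provide a phase reference on each side. One weak Bragg pulse per side, followed by atom counting, then violates a Bell inequality by a margin that stays finite when the atom number diverges and a finite fraction of the soliton is ejected. Heralded Bell parameters approach 2.566, and general local measurements reach $2\sqrt2$. Steering of one side by the other survives counting errors of any fixed size.
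\end{abstract}

\maketitle

Collisions in a Bose-Einstein condensate (BEC) create atoms in correlated pairs. When the interaction is modulated, the pairs leave as stimulated jets \cite{Clark}, which are preceded by density waves \cite{Fu}. Secondary collisions add high harmonics \cite{Feng} and, in one dimension, incommensurable jets \cite{Golden}. For an undepleted source, Bogoliubov theory predicts ideal number squeezing \cite{Wasak}. For a driven soliton, Me\v{z}nar\v{s}i\v{c} \emph{et al.} \cite{Soliton} observed a sub-Poissonian difference between the first-order jets (J1), but only when the second-order jets (J2) were nearly absent, and they left entanglement open. Spin-resolved jets did not meet an entanglement criterion \cite{Kim}, while parametrically excited phonons have been shown to be entangled \cite{Gondret}. Bell tests with atomic momenta have been proposed \cite{LewisSwan} and performed \cite{Athreya} with much less than one atom per mode. For many atoms, Bell correlations have been witnessed within a single cloud \cite{Schmied} and predicted for split spinor condensates \cite{Kitzinger}. To our knowledge, it is not known which quantum correlations the jets retain once secondary collisions and depletion become important.

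In this paper we answer this question for the resonant many-body Hamiltonian of the driven soliton. We first remove the restriction to weak J2 by identifying a number difference that is always noiseless. We then show that J2 allows a Bell test with a single spin component, without postselection and without atoms borrowed from the source. Finally, we prove that the violation persists when a finite fraction of arbitrarily many atoms is ejected. The work is analytical, and the longer proofs are given in the Supplemental Material.

We consider a soliton with profile $\varphi=(2\ell)^{-1/2}\operatorname{sech}(x/\ell)$ in a channel with radial frequency $\omega_\mathrm{r}$. Its atom number is Poissonian with mean $N$, unless stated otherwise. The scattering length is $a_\mathrm{dc}+a_\mathrm{ac}\sin\omega t$ during a pulse of length $t_\mathrm{p}$, and J1 has wave number $q=\sqrt{m\omega/\hbar}$ and velocity $v=\hbar q/m$. We expand the field in envelopes as $\sum_u\psi_u(x)e^{i(uqx-u^2\omega t/2)}$, where $uv$ is the velocity of a jet. The label $u$ runs over all integers and over any finite symmetric set of irrational values
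\begin{equation}
u=j+k\tfrac{1+\sqrt5}{2}+l\sqrt2,\qquad j,k,l\in\mathbb Z.
\label{u}
\end{equation}
This covers all jets listed in Ref.~\cite{Golden}. Keeping the resonant part of the contact interaction, as in Ref.~\cite{Feng}, gives
\begin{gather}
H=-i\hbar v\sum_u u\!\int\!\psi_u^\dagger\partial_x\psi_u\,dx+\frac{i\hbar\omega_\mathrm{r}a_\mathrm{ac}}{2}(K-K^\dagger),
\label{H}\\
K=\sum\int\psi^\dagger_{u_1'}\psi^\dagger_{u_2'}\psi_{u_1}\psi_{u_2}\,dx.\nonumber
\end{gather}
The last sum contains all ordered quadruples with $u_1'+u_2'=u_1+u_2$ and $u_1'^2+u_2'^2=u_1^2+u_2^2+2$. For integer jets these are the collisions $(n,n)\to(n+1,n-1)$.

Envelopes are meaningful only on scales longer than $1/q$. We therefore smooth each field in $K$ with a normalized Gaussian of width $d$, where physically $1/q\ll d\ll\ell$. The results hold for every $d>0$. Envelope dispersion and $a_\mathrm{dc}$ are smaller than the retained terms by a factor $1/q\ell$ and are omitted. Equation~(\ref{H}) retains the shape of the source, the escape of the jets, depletion and all resonant secondary collisions. We make no further approximation.

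Assign to the jet in Eq.~(\ref{u}) the integer weight $w_u=j$, and define from the jet populations $N_u$
\begin{equation}
Q_\mathrm{R}=\sum_{u>0}w_uN_u,\qquad Q_\mathrm{L}=-\sum_{u<0}w_uN_u.
\end{equation}
The representation (\ref{u}) is unique, so $w_u$ is additive, and every collision in $K$ conserves $\sum_uw_uN_u$. This sum is initially zero. Hence the state obeys
\begin{equation}
(Q_\mathrm{R}-Q_\mathrm{L})|\Psi(t)\rangle=0
\label{Q}
\end{equation}
for any pulse and any depletion. Envelope dispersion and the static interaction would not change this. If only J1 and J2 are populated, then $N_{-1}-N_1=2(N_2-N_{-2})$ in every run. The J1 noise that Ref.~\cite{Soliton} attributed to asymmetric J2 formation can thus be subtracted using the same image. With detection efficiency $\eta$, binomial losses give a variance $\eta(1-\eta)\sum_uw_u^2\langle N_u\rangle$. This is $1-\eta$ times the shot noise, regardless of J2. Similar consequences of translation invariance are known for optical patterns \cite{Patterns}.

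Number squeezing alone does not imply entanglement between the two sides. With one J1 mode on each side, the remaining soliton records the number of pairs, and discarding it leaves a separable mixture of states $|n,n\rangle$. The presence of J2 allows $Q_\mathrm{R}$ to fluctuate at a fixed number of right-moving atoms. The conjugate variable is the phase of the J1--J2 fringe. We describe it at the end of the pulse by
\begin{equation}
A_\mathrm{R}=\int\psi_2^\dagger\psi_1\,dx,\qquad A_\mathrm{L}=\int\psi_{-2}^\dagger\psi_{-1}\,dx,
\end{equation}
with quadratures $X=A+A^\dagger$ and $Y=i(A^\dagger-A)$. Each $A$ conserves the local atom number and raises the local $Q$ by one. Unlike in Ref.~\cite{Ferris}, no phase reference has to be prepared separately.

The Bell test is as follows. The jets are allowed to separate freely. On each side, two Bragg $\pi$ pulses exchange the velocities of J1 and J2 for half of the flight, which restores their overlap. A weak Bragg pulse, phase locked to the modulation, then applies $e^{-i\alpha X_\mathrm{R}/2N}$ on the right and $e^{i\beta X_\mathrm{L}/2N}$ on the left. Each side counts its atoms and records $Z=(-1)^Q$. Since $ZX=-XZ$, the measured observables are $e^{i\alpha X_\mathrm{R}/N}Z_\mathrm{R}$ and $e^{-i\beta X_\mathrm{L}/N}Z_\mathrm{L}$, which are analogous to displaced parities \cite{Banaszek}. By Eq.~(\ref{Q}), $Z_\mathrm{R}Z_\mathrm{L}|\Psi\rangle=|\Psi\rangle$. Their correlation is real, and therefore
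\begin{equation}
E(\alpha,\beta)=\Big\langle\cos\frac{\alpha X_\mathrm{R}-\beta X_\mathrm{L}}{N}\Big\rangle.
\label{E}
\end{equation}
This exact identity expresses a correlation of single-atom parities through the distribution of two macroscopic fringe amplitudes.

Local realism bounds the Clauser-Horne-Shimony-Holt (CHSH) parameter by $S\le2$ \cite{CHSH}. For weak pulses Eq.~(\ref{E}) gives, up to fourth-order terms,
\begin{align}
S&=E(0,0)+E(\alpha,0)+E(0,\beta)-E(\alpha,\beta)\nonumber\\
&=2-\alpha\beta\langle X_\mathrm{R}X_\mathrm{L}\rangle/N^2.
\label{weak}
\end{align}
Any nonzero correlation between the fringes thus gives a violation for one sign of $\alpha\beta$. In Sec.~S1 we show that this correlation is nonzero for every fixed atom number $n\ge4$ and every $t_\mathrm{p}>0$, except possibly at isolated values of $a_\mathrm{ac}$.

We now turn to strong emission. Above a threshold, the linearized dynamics has a dominant mode with amplitude growth rate $\Gamma>0$ (Sec.~S2). We fix any $Na_\mathrm{ac}$ above threshold and choose
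\begin{equation}
t_\mathrm{p}=\frac{\ln N}{2\Gamma}+s,
\label{tp}
\end{equation}
where the arbitrary real number $s$ sets the depletion. In Secs.~S3--S5 we prove that, as $N\to\infty$, all reduced density matrices converge in trace norm to those of the classical ensemble
\begin{equation}
\psi_u(x)/\sqrt N\to e^{iw_u\theta}\,\Phi_u(x;r),\qquad re^{i\theta}=e^{\Gamma s}\zeta.
\label{limit}
\end{equation}
Here $\zeta$ is a complex Gaussian variable with density $e^{-|\zeta|^2}/\pi$. The profile $\Phi$ solves the nonlinear mean-field equations, is real, and satisfies $\Phi_{-u}(x)=\Phi_u(-x)$. The picture of a classical pulse triggered by a random vacuum amplitude is familiar from superfluorescence \cite{Haake}. Here it is needed through saturation, because J2 holds a finite fraction of the atoms only at the times (\ref{tp}).

Equation~(\ref{limit}) shows that the fringes are random but locked to each other:
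\begin{equation}
A_\mathrm{R}/N\to Be^{-i\theta},\qquad A_\mathrm{L}/N\to Be^{i\theta}.
\label{lock}
\end{equation}
The overlap $B(r)=\int\Phi_1\Phi_2\,dx$ has only isolated zeros (Sec.~S3). Normalization and mirror symmetry give $|B|\le\frac12\int(\Phi_1^2+\Phi_2^2)\,dx\le\frac14$. Inserting Eq.~(\ref{lock}) into Eq.~(\ref{E}) yields
\begin{equation}
E(\alpha,\beta)\to\overline{J_0\big(2B(\alpha-\beta)\big)},
\label{bessel}
\end{equation}
where $J_0$ is the Bessel function and the bar averages over $\zeta$.

Take $S=E(0,\chi)+E(2\chi,\chi)+E(2\chi,3\chi)-E(0,3\chi)$. Its limit is the average of $3\cos\xi-\cos3\xi$, with $\xi=2\chi B\cos\theta$. For $\chi=2$ we have $|\xi|\le1$. In this range, with $c=\cos\xi$,
\[
3\cos\xi-\cos3\xi=2+2(1-c)(2c^2+2c-1)\ge2+\xi^2/2.
\]
Averaging gives our main result,
\begin{equation}
\lim_{N\to\infty}S\ \ge\ 2+4\,\overline{B^2}\ >\ 2.
\label{main}
\end{equation}
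\emph{The same four settings violate the CHSH inequality for every drive above threshold and every $s$, with all runs included.} The margin is set by the second-order jets.

The violation is larger if $B$ is sharp. The atom number left in the soliton can serve as a herald, since it does not depend on the settings. With a narrow heralding window at small, $N$-independent depletion, $S$ comes arbitrarily close to
\begin{equation}
\max_y\,[3J_0(y)-J_0(3y)]\approx2.566
\label{herald}
\end{equation}
(Sec.~S6). The same function and maximum were found for single photon pairs in frequency bins \cite{Olislager}, and finite parity violations are known for singlets of large spins \cite{Peres}. In the present case the required state forms spontaneously.

General local measurements give the largest value allowed by quantum mechanics. We adapt the parity and sign operators of Ref.~\cite{Pseudo}. The operator $\Sigma=\operatorname{sgn}X$ anticommutes with $Z$, so $(Z\pm\Sigma)/\sqrt2$ have norm at most one and define two-outcome measurements. They also conserve the local atom number. Measuring these on the left, and $Z$ or $\Sigma$ on the right, gives
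\begin{equation}
S=\sqrt2\,\big(1+\langle\Sigma_\mathrm{R}\Sigma_\mathrm{L}\rangle\big)\to2\sqrt2.
\end{equation}
The limit holds for every $s$ without heralding, because $X_\mathrm{R}/N$ and $X_\mathrm{L}/N$ tend to the same, almost surely nonzero, random variable.

Parity measurements are demanding. Independent parity errors with Poissonian mean $\bar n$ multiply $S$ by $e^{-2\bar n}$, so the value (\ref{herald}) tolerates only $\bar n\lesssim0.12$. Steering is more robust. Following Ref.~\cite{Steering}, a state that cannot be steered from the left satisfies (Sec.~S6)
\begin{equation}
\Delta(Q_\mathrm{R}-Q_\mathrm{L})\,\Delta(X_\mathrm{R}-X_\mathrm{L})\ge\tfrac12\big|\langle Y_\mathrm{R}\operatorname{sgn}Y_\mathrm{L}\rangle\big|,
\label{steer}
\end{equation}
where $\Delta$ is the standard deviation. The quadratures $X$ and $Y$ are population differences after a Bragg $\pi/2$ pulse. By Eq.~(\ref{lock}), the right-hand side grows as $(2/\pi)\overline{|B|}\,N$, whereas $\Delta(X_\mathrm{R}-X_\mathrm{L})=o(N)$. The first factor consists of counting noise only. Additive counting errors of any fixed size therefore leave Eq.~(\ref{steer}) violated for large $N$.

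In conclusion, high-order jets do not limit the number squeezing of a driven soliton, provided that they are counted with the correct weights. They also give access to the conjugate phase, which makes the two halves of a macroscopic emission steerable and Bell nonlocal. These statements are proved for the Hamiltonian (\ref{H}). We have not bounded the corrections to it, which we expect to be small for $q\ell\gg\ln N$, nor the rate of convergence in $N$. Atom loss and the incoherent background reported in Ref.~\cite{Golden} would have to be strongly reduced for a Bell test. The weighted difference (\ref{Q}), on the other hand, can be examined in ordinary absorption images, and Eq.~(\ref{steer}) requires only the addition of Bragg pulses.

\onecolumngrid
\section*{Supplemental Material}

We set $\hbar=v=1$ and $\Lambda=N\omega_\mathrm{r}a_\mathrm{ac}/v$. The Gaussian smoothing is denoted by $G$, and $\mathfrak h$ is the one-atom Hilbert space of all envelopes. The positive constants $c$ and $C$ do not depend on $N$ or $t$.

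Each $u$ takes part in a bounded number of resonances. Indeed, integer quadruples have the form $(n,n)\to(n+1,n-1)$. Any other quadruple contains at least two of the finitely many irrational labels, and these fix the remaining two up to order. After smoothing, setting the positions of several atoms equal is a bounded operation on $L^2$. Two facts follow. The interaction is a bounded two-body operator, and the cubic term $\mathcal F$ of the mean-field equation
\[
\dot\phi_u=-u\,\partial_x\phi_u+\mathcal F_u(\phi)
\]
extends to a bounded linear map $\bar{\mathfrak h}\otimes\mathfrak h\otimes\mathfrak h\to\mathfrak h$. The mean-field flow conserves $\|\phi\|$, exists for all times, and is real analytic in the initial data.

\subsection*{S1. Fringe correlation at finite atom number}

For $n$ atoms the interaction is bounded, so the Dyson series shows that $\langle X_\mathrm{R}X_\mathrm{L}\rangle$ is an entire function of $a_\mathrm{ac}$. It suffices to find one nonzero Taylor coefficient. By Eq.~(\ref{Q}), $\langle X_\mathrm{R}X_\mathrm{L}\rangle=2\operatorname{Re}\langle A_\mathrm{R}A_\mathrm{L}\rangle$.

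Let $\Psi_j$ be the component of the state with $j=\frac12\sum_uu^2N_u$ absorbed quanta. The operator $K$ raises $j$ by one, so $\Psi_j=O(a_\mathrm{ac}^j)$. The term of order $a_\mathrm{ac}^j$ contains only $K$ and translations, and hence has a nonnegative wave function. The operator $A_\mathrm{R}A_\mathrm{L}$ raises $j$ by three and annihilates $\Psi_0$. The lowest contribution is therefore $\langle\Psi_4|A_\mathrm{R}A_\mathrm{L}|\Psi_1\rangle$. It has order $a_\mathrm{ac}^5$ and is a sum of nonnegative terms. For $n\ge4$ the history $(0,0,0,0)\to(1,1,-1,-1)\to(2,0,-2,0)$ contributes a strictly positive term, because $\varphi$ and the kernel of $G$ are positive.

\subsection*{S2. Linear stage}

Write $\phi=\varphi+b$, with $\varphi$ in the component $u=0$. No resonance has three labels equal to zero, and the only one with two is $(0,0)\to(1,-1)$. Thus $\varphi$ is stationary and $\dot b=\mathcal Lb+\mathcal R(b)$, where $\mathcal R$ contains quadratic and cubic terms. The linear flow translates the components $u\ne\pm1$. On $z=(b_1,\bar b_{-1})$ it is generated by
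\[
\mathcal L=\begin{pmatrix}-\partial_x&0\\0&\partial_x\end{pmatrix}+\mathcal K,\qquad
\mathcal K=\begin{pmatrix}0&\kappa\\\kappa&0\end{pmatrix},\qquad
\kappa=\Lambda\,G\,(G\varphi)^2\,G.
\]
The operator $\kappa$ is symmetric and Hilbert-Schmidt, with a strictly positive continuous kernel. By the Dyson series, $e^{t\mathcal L}$ is positivity improving and differs from a unitary translation by a compact operator.

Let $\Gamma$ be the exponential growth rate of $\|e^{t\mathcal L}\|$. ``Above threshold'' means $\Gamma>0$. This holds for large $\Lambda$: a fixed smooth, compactly supported $z\ge0$ with two nonzero components then obeys $\mathcal Lz\ge z$, so $e^{t\mathcal L}z\ge e^tz$.

For $\Gamma>0$ the semigroup $e^{t(\mathcal L-\Gamma)}$ is positive, irreducible and quasi-compact, with growth rate zero. The Perron-Frobenius theorem for such semigroups \cite{Engel} states that they converge exponentially in norm to a rank-one projection with strictly positive left and right eigenvectors. Hence, for some $0<\gamma\le\Gamma$,
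\begin{equation}
\|e^{t\mathcal L}-e^{\Gamma t}\Pi\|\le Ce^{(\Gamma-\gamma)t},\qquad \Pi z=\mathbf e\,\langle\mathbf e^*,z\rangle.
\tag{S1}\label{gap}
\end{equation}
Mirror symmetry gives $\mathbf e=(f(x),f(-x))$ with $f>0$, and the two components of $\mathbf e^*$ have equal norms. We normalize both of these norms to one. We write $\mathbf e_\zeta\in\mathfrak h$ for the field with $z=\zeta\mathbf e$ and no other components.

The following comparison is not used in the proofs. For $d\to0$ the marginal mode is $z=(\sin\vartheta,\cos\vartheta)$ with $\vartheta=\Lambda\int_{-\infty}^x\varphi^2$. The absence of incoming atoms requires $\Lambda=\pi/2$, as for a backward-wave oscillator \cite{Harris}. At $4$~kHz and $N=5000$ this gives $a_\mathrm{ac}\approx32$ Bohr radii for the channel of Ref.~\cite{Soliton}, whose data imply about $31$.

\subsection*{S3. Classical trajectories}

Consider the integral equation
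\begin{equation}
b(s)=e^{\Gamma s}\mathbf e_\zeta+\int_{-\infty}^se^{(s-s')\mathcal L}\mathcal R\big(b(s')\big)\,ds'
\tag{S2}\label{int}
\end{equation}
in the norm $\sup_{s\le s_1}e^{-\Gamma s}\|b(s)\|$. For $|\zeta|\le M$, the integral has Lipschitz constant $O(Me^{\Gamma s_1})$ on a ball of radius $CM$. For sufficiently negative $s_1$ it is a contraction. Equation~(\ref{int}) then has a unique solution $b_\zeta$ in this ball, which the flow continues to all $s$. Norm conservation gives $\|\varphi+b_\zeta\|=1$.

By uniqueness, the solution depends only on $e^{\Gamma s}\zeta=re^{i\theta}$ and inherits the symmetries of the equation. These are $\phi_u\to e^{iw_u\theta}\phi_u$, complex conjugation, and $\phi_u(x)\to\phi_{-u}(-x)$. This gives the form in Eq.~(\ref{limit}), with $\Phi$ real and mirror symmetric.

The contraction is a polynomial map and the flow is analytic, so $\Phi$ is analytic in $r\ge0$. Iterating Eq.~(\ref{int}) gives $\Phi_1=rf+O(r^2)$ and $\Phi_2=r^2f_2+O(r^3)$, where
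\[
f_2(x)=\Lambda\int_0^\infty e^{-2\Gamma t}\,G\big[(G\varphi)(Gf)^2\big](x-2t)\,dt>0.
\]
Therefore $B=B_0r^3+O(r^4)$ with $B_0=\langle f_2,f\rangle>0$, and the zeros of $B$ are isolated.

These trajectories attract all small initial perturbations. Let $\tilde b$ be the solution with $\tilde b(s_0)=e^{\Gamma s_0}y$ and $\|y\|\le M$, and let $\zeta(y)=\langle\mathbf e^*,(y_1,\bar y_{-1})\rangle$. The same contraction on $[s_0,s_1]$ gives $\|\tilde b(s)\|\le CMe^{\Gamma s}$. Subtracting the two integral equations and using Eq.~(\ref{gap}), we find that $D(s)=e^{-\Gamma s}\|\tilde b(s)-b_{\zeta(y)}(s)\|$ obeys
\[
D(s)\le C_M\Big[e^{-\gamma(s-s_0)}+e^{\Gamma s_0}+\int_{s_0}^se^{\Gamma s'}D(s')\,ds'\Big].
\]
Gronwall's inequality, and continuity of the flow for $s>s_1$, give for each fixed $s$
\begin{equation}
\sup_{\|y\|\le M}\|\tilde b(s)-b_{\zeta(y)}(s)\|\to0\qquad(s_0\to-\infty).
\tag{S3}\label{attract}
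\end{equation}

\subsection*{S4. Growth of quantum fluctuations}

All observables of interest conserve the total number $\hat N$, so we may represent the Poissonian source by a coherent state. Now $b=\psi/\sqrt N-\varphi$ is an operator with $[b,b^\dagger]=1/N$, and it annihilates the initial state. Let $\mathcal E=\sum_u\int b_u^\dagger b_u\,dx+c_0/N$, with a large constant $c_0$. We prove that for all $t\ge0$
\begin{equation}
\langle\mathcal E+\mathcal E^2\rangle_t\le Ce^{2\Gamma t}/N.
\tag{S4}\label{growth}
\end{equation}
The exact exponent is essential at the times (\ref{tp}). We use the standard estimate that a normally ordered polynomial of degree $k$ in $b,b^\dagger$ with bounded kernels is bounded by $C\mathcal E^{k/2}$, where the power may be split arbitrarily between the two sides.

We first construct a quadratic form that grows at most at the rate $2\Gamma$. With $T_t=e^{t\mathcal L}(1-\Pi)$ acting on $z$, define
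\[
\mathcal M=|\mathbf e^*\rangle\langle\mathbf e^*|+\int_0^\infty e^{-2\Gamma t}T_t^*T_t\,dt,
\qquad\text{so that}\qquad
\mathcal L^*\mathcal M+\mathcal M\mathcal L=2\Gamma\mathcal M-T_0^*T_0.
\]
Equation~(\ref{gap}) shows that $\mathcal M$ is bounded. The bound $\|e^{t\mathcal L}z\|\ge e^{-\|\mathcal K\|t}\|z\|$ gives $\mathcal M\ge c$. Integrating by parts with $\partial_t(T_t^*T_t)=2T_t^*\mathcal KT_t$ shows that $\mathcal M-1/(2\Gamma)$ is Hilbert-Schmidt. We set
\[
W=\;:\!\langle z,\mathcal Mz\rangle\!:+\frac1{2\Gamma}\sum_{u\ne\pm1}\int b_u^\dagger b_u\,dx+\frac{c_1}{N},\qquad z=(b_1,b_{-1}^\dagger).
\]

Normal ordering changes positivity only by $O(1/N)$. To see this, let $P\ge0$ differ from a number $p>0$ by a Hilbert-Schmidt operator. Then $\sqrt P-\sqrt p=(P-p)(\sqrt P+\sqrt p)^{-1}$ is also Hilbert-Schmidt. Write $\sqrt Pz=(a_1,a_2^\dagger)$. The operator $\int(a_1^\dagger a_1+a_2^\dagger a_2)\,dx$ is nonnegative. It exceeds $:\!\langle z,Pz\rangle\!:$ by $1/N$ times the squared Hilbert-Schmidt norms of the off-diagonal blocks of $\sqrt P$. Hence $:\!\langle z,Pz\rangle\!:\;\ge-C/N$. Applying this to $P=\mathcal M-c$ with small $c$ gives $W\ge c\,\mathcal E$ for a suitable $c_1$.

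We also need $\mathcal E^2\le CW^2$. In the identity
\[
\tfrac12(\mathcal EW+W\mathcal E)=\mathcal E^{1/2}W\mathcal E^{1/2}+\tfrac12\big[\mathcal E^{1/2},[\mathcal E^{1/2},W]\big],
\]
only the pair terms of $W$ contribute to the double commutator. They change $\mathcal E$ by $2/N$, so the double commutator has norm $O(N^{-2})$, uniformly in $c_0\ge1$. For large $c_0$ the right-hand side is at least $c\,\mathcal E^2/2$. The Cauchy-Schwarz inequality then gives $\mathcal E^2\le CW^2$. The L\"owner-Heinz inequality \cite{Bhatia} also gives $\mathcal E^{3/2}\le CW^{3/2}$.

Next we expand $H$ in $b$ and evaluate $\dot W=i[H,W]$. The quadratic part of $H$ contributes at most $2\Gamma W+C/N$, by the ordering estimate with $P=T_0^*T_0$. The cubic and quartic parts give polynomials of degrees three and four with bounded kernels. Their double contractions have degrees one and two and carry an extra factor $1/N\le\mathcal E$. Altogether,
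\begin{equation}
\dot W\le g(W),\qquad g(y)=2\Gamma y+C\,(y^{3/2}+y^2+1/N).
\tag{S5}\label{Wdot}
\end{equation}

Large values of $W$ are excluded by number conservation. The operator $W$ changes $\hat N$ by at most two and is bounded relative to $1+\hat N/N$. Taking $N$ to be an integer for simplicity, we obtain $\|W^N\Psi(t)\|\le C^N\|(3+\hat N/N)^N\Psi(0)\|\le R_0^N$, with a constant $R_0\ge1$, from the Poisson distribution. With $R=2R_0$, Markov's inequality gives
\begin{equation}
\langle W^2\,\mathbf 1(W>R)\rangle_t\le R^2\,4^{-N}.
\tag{S6}\label{tail}
\end{equation}

To close Eq.~(\ref{Wdot}), we use the function
\[
F(y)=\frac{y}{1+k\sqrt y+k^2y}=\int_0^\infty\frac{y}{y+\lambda}\,d\sigma(\lambda),\qquad
d\sigma=\frac{k\sqrt\lambda\;d\lambda}{\pi[(1-k^2\lambda)^2+k^2\lambda]}.
\]
The integral representation follows from the discontinuity of $F$ across the negative axis. Since $d\sigma\ge0$, differentiating the resolvents gives
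\[
i[H,F(W)]=\int_0^\infty\lambda\,(W+\lambda)^{-1}\dot W\,(W+\lambda)^{-1}d\sigma\le F'(W)\,g(W).
\]
With $\rho=k\sqrt y$, we have $yF'/F=(1+\rho/2)/(1+\rho+\rho^2)$ and $0\le F'\le1$. Choose $k$ so large that $g(y)\le2\Gamma y(1+\rho/2)+C/N$ for $y\le R$. Because $(1+\rho/2)^2\le1+\rho+\rho^2$, it follows that $F'g\le2\Gamma F+C/N$ in this range. For $y>R$ we use $F'g\le Cy^2$ and Eq.~(\ref{tail}). Therefore
\[
\frac{d}{dt}\langle F(W)\rangle\le2\Gamma\langle F(W)\rangle+\frac CN,\qquad\langle F(W)\rangle_0\le\frac CN.
\]
Finally, $y+y^2\le CF(y)+2y^2\mathbf 1(y>R)$, which proves Eq.~(\ref{growth}).

\subsection*{S5. Limit of large atom number}

We first determine the amplitude of the unstable mode, $\hat\zeta=\sqrt Ne^{-\Gamma t}\langle\mathbf e^*,z\rangle$. The two components of $\mathbf e^*$ have unit norm, so $[\hat\zeta,\hat\zeta^\dagger]=0$. For $V=\bar p\hat\zeta+p\hat\zeta^\dagger$ with $p\in\mathbb C$, the initial characteristic function is $\langle e^{iV}\rangle_0=e^{-|p|^2}$.

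The linear terms cancel in $\dot V$. What remains is $\sqrt Ne^{-\Gamma t}$ times quadratic and cubic polynomials in $b,b^\dagger$. In the formula
\[
\frac{d}{dt}\langle e^{iV}\rangle=i\int_0^1\big\langle e^{i\tau V}\,\dot V\,e^{i(1-\tau)V}\big\rangle\,d\tau,
\]
the exponentials displace $b$ by $O(|p|/\sqrt N)$. This changes $\langle\mathcal E+\mathcal E^2\rangle$ by at most a $p$-dependent factor. By Eq.~(\ref{growth}), the derivative is at most $C_pe^{\Gamma t}/\sqrt N$. At the time (\ref{tp}) we thus have
\begin{equation}
\big|\langle e^{iV}\rangle-e^{-|p|^2}\big|\le C_pe^{\Gamma s},\qquad\langle\mathcal E\rangle\le Ce^{2\Gamma s}.
\tag{S7}\label{early}
\end{equation}

Now regard the normally ordered moments $m_{jk}=N^{-(j+k)/2}\langle\psi^{\dagger\otimes j}\psi^{\otimes k}\rangle$ as vectors in tensor powers of $\mathfrak h$ and $\bar{\mathfrak h}$. The factorial moments of $\hat N$ are conserved and equal $N^k$, so the Cauchy-Schwarz inequality gives $\|m_{jk}\|\le1$. In the interaction picture with respect to the translations,
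\[
\dot m_{jk}=\mathcal B_{jk}\,m_{j+1,k+1}+N^{-1}\mathcal C_{jk}\,m_{jk}.
\]
Here $\mathcal B_{jk}$ applies $\mathcal F$ to each factor in turn and has norm at most $C(j+k)$, and $\mathcal C_{jk}$ is bounded. The moments are equicontinuous in $s$. Any sequence $N\to\infty$ therefore has a subsequence along which all of them converge weakly, for all real $s$. Bounded linear maps are weakly continuous, so the limit solves the hierarchy without $\mathcal C_{jk}$.

Commutators vanish in the limit, which therefore defines a positive functional on polynomials in finitely many modes, with moments bounded by one. It is integration against a probability measure $\mu_s$ on the unit ball of $\mathfrak h$, known as the Wigner measure \cite{Ammari}.

The limiting hierarchy has at most one bounded solution with given initial data, by the argument of Spohn \cite{Spohn}. Iterating it $n$ times over an interval $\tau$ bounds the difference of two solutions by
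\[
2\,(C\tau)^n\,\frac{(j+k)(j+k+2)\cdots(j+k+2n-2)}{n!}.
\]
This tends to zero for $2C\tau<1$, and the step can be repeated. Transporting a measure with the mean-field flow gives a bounded solution. Hence $\mu_s$ is the transport of $\mu_{s_0}$ for any $s_0<s$.

Let $\phi$ be distributed according to $\mu_{s_0}$, and set $y=e^{-\Gamma s_0}(\phi-\varphi)$. By Eq.~(\ref{early}) and weak lower semicontinuity, $\|y\|>M$ has probability at most $C/M^2$. Also by Eq.~(\ref{early}), $\zeta(y)$ tends in distribution to the standard complex Gaussian as $s_0\to-\infty$. We let $s_0\to-\infty$ in Eq.~(\ref{attract}), and then $M\to\infty$. This identifies $\mu_s$ as the distribution of $\varphi+b_\zeta(s)$. The limit does not depend on the subsequence, so the full sequence converges.

Viewed as operators, the $m_{kk}$ are the reduced density matrices. They are positive and have unit trace. Their weak limits also have unit trace, because $\|\varphi+b_\zeta\|=1$, and so they converge in trace norm. This proves Eq.~(\ref{limit}). All joint moments of $X/N$, $Y/N$ and $N_u/N$ consequently converge. These operators are bounded by $\hat N/N$, so the joint distribution of any commuting set of them converges as well. This justifies Eqs.~(\ref{lock}) and (\ref{bessel}).

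\subsection*{S6. Heralding and steering}

The central population $N_0$ commutes with $Q_\mathrm{R}$, $Q_\mathrm{L}$ and all Bragg pulses. Equation~(\ref{E}) therefore remains valid after conditioning on it. In the limit, $1-N_0/N=2\|f\|^2r^2+O(r^3)$. Put $\epsilon=e^{\Gamma s}$ and accept the runs in which
\[
1-N_0/N\in2\|f\|^2\epsilon^2\,[1,1+\delta].
\]
Let $N\to\infty$ and then $\epsilon\to0$. The accepted event tends to $1\le|\zeta|^2\le1+\delta$, which has positive probability, and $B/\epsilon^3\to B_0|\zeta|^3$. With $\chi=y/(2B_0\epsilon^3)$, the CHSH parameter tends to the conditional average of $3J_0(y|\zeta|^3)-J_0(3y|\zeta|^3)$. For small $\delta$ this is arbitrarily close to $3J_0(y)-J_0(3y)$, whose maximum is given in Eq.~(\ref{herald}) \cite{Olislager}.

For steering, suppose that the right side is in a state $\rho_\lambda$ with probability $p_\lambda$, and that the left outcomes are independent of the right ones for given $\lambda$. Then
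\[
\Delta^2(Q_\mathrm{R}-Q_\mathrm{L})\ge\sum_\lambda p_\lambda\Delta_\lambda^2Q_\mathrm{R},\qquad
\Delta^2(X_\mathrm{R}-X_\mathrm{L})\ge\sum_\lambda p_\lambda\Delta_\lambda^2X_\mathrm{R}.
\]
The commutator $[Q_\mathrm{R},X_\mathrm{R}]=iY_\mathrm{R}$ gives $\Delta_\lambda Q_\mathrm{R}\,\Delta_\lambda X_\mathrm{R}\ge|\langle Y_\mathrm{R}\rangle_\lambda|/2$. The Cauchy-Schwarz inequality and $\sum_\lambda p_\lambda|\langle Y_\mathrm{R}\rangle_\lambda|\ge|\langle Y_\mathrm{R}\operatorname{sgn}Y_\mathrm{L}\rangle|$ then yield Eq.~(\ref{steer}). Independent, zero-mean additive counting errors only increase the measured variances, so the criterion remains valid in their presence.

\begin{thebibliography}{99}
\bibitem{Clark} L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature \textbf{551}, 356 (2017).
\bibitem{Fu} H. Fu \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 243001 (2018).
\bibitem{Feng} L. Feng, J. Hu, L. W. Clark, and C. Chin, Science \textbf{363}, 521 (2019).
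\bibitem{Golden} T. Me\v{z}nar\v{s}i\v{c} \emph{et al.}, arXiv:2303.07004.
\bibitem{Wasak} T. Wasak, P. Sza\'nkowski, R. B\"ucker, J. Chwede\'nczuk, and M. Trippenbach, arXiv:1310.3095.
\bibitem{Soliton} T. Me\v{z}nar\v{s}i\v{c}, R. \v{Z}itko, T. Arh, K. Gosar, E. Zupani\v{c}, and P. Jegli\v{c}, arXiv:1905.10286.
\bibitem{Kim} K. Kim, J. Hur, S. Huh, S. Choi, and J.-y. Choi, arXiv:2102.07613.
\bibitem{Gondret} V. Gondret \emph{et al.}, arXiv:2506.22024.
\bibitem{LewisSwan} R. J. Lewis-Swan and K. V. Kheruntsyan, arXiv:1411.0191.
\bibitem{Athreya} Y. S. Athreya \emph{et al.}, arXiv:2502.12392 and arXiv:2609.02009.
\bibitem{Schmied} R. Schmied \emph{et al.}, Science \textbf{352}, 441 (2016).
\bibitem{Kitzinger} J. Kitzinger \emph{et al.}, arXiv:2101.06190.
\bibitem{Patterns} L. A. Lugiato and F. Castelli, Phys. Rev. Lett. \textbf{68}, 3284 (1992); G. Grynberg and L. A. Lugiato, Opt. Commun. \textbf{101}, 69 (1993); I. P\'erez-Arjona, E. Rold\'an, and G. J. de Valc\'arcel, Europhys. Lett. \textbf{74}, 247 (2006).
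\bibitem{Ferris} A. J. Ferris, M. K. Olsen, E. G. Cavalcanti, and M. J. Davis, arXiv:0806.3120.
\bibitem{Banaszek} K. Banaszek and K. W\'odkiewicz, Phys. Rev. A \textbf{58}, 4345 (1998).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Haake} F. Haake, H. King, G. Schr\"oder, J. Haus, and R. Glauber, Phys. Rev. A \textbf{20}, 2047 (1979).
\bibitem{Olislager} L. Olislager, E. Woodhead, K. Phan Huy, J.-M. Merolla, P. Emplit, and S. Massar, arXiv:1403.0805.
\bibitem{Peres} A. Peres, Found. Phys. \textbf{22}, 819 (1992).
\bibitem{Pseudo} Z.-B. Chen, J.-W. Pan, G. Hou, and Y.-D. Zhang, Phys. Rev. Lett. \textbf{88}, 040406 (2002); G. Gour, F. C. Khanna, A. Mann, and M. Revzen, arXiv:quant-ph/0308063.
\bibitem{Steering} E. G. Cavalcanti, S. J. Jones, H. M. Wiseman, and M. D. Reid, Phys. Rev. A \textbf{80}, 032112 (2009).
\bibitem{Engel} K.-J. Engel and R. Nagel, \emph{A Short Course on Operator Semigroups} (Springer, 2006), Chap.~VI.
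\bibitem{Harris} S. E. Harris, Appl. Phys. Lett. \textbf{9}, 114 (1966).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Chap.~V.
\bibitem{Ammari} Z. Ammari and F. Nier, Ann. Henri Poincar\'e \textbf{9}, 1503 (2008).
\bibitem{Spohn} H. Spohn, Rev. Mod. Phys. \textbf{52}, 569 (1980).
\end{thebibliography}

\end{document}
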